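\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\Pic}{\mathop{\mathsf{Pic}}\nolimits}
\newcommand{\Hom}{\mathop{\mathsf{Hom}}\nolimits}
\newcommand{\Aut}{\mathop{\mathsf{Aut}}\nolimits}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\IGr}{\mathsf{IGr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On Fano fibrations with nonnegative second Chern character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Fano manifolds of any Picard number greater than 1 whose second Chern character is nonnegative on all surfaces and positive on all surfaces not contained in a subvariety of arbitrarily large codimension. We also show that, under a condition on the singular fibers, a Mori fibration with homogeneous general fiber never has this property, and so is never 2-Fano.
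\end{abstract}

\maketitle

\section{Introduction}

In 2006 de Jong and Starr began the study of complex Fano manifolds $X$ such that $\ch_2(X)\cdot S>0$ for every surface $S\subset X$, see~\cite{dJS1,dJS2}. Here $\ch_2(X)$ is the second Chern character of the tangent bundle, and surfaces are irreducible and closed. Such manifolds are now called \emph{$2$-Fano}. Few examples are known, and all of them have Picard number~1. This leads to the following problem, raised for instance in~\cite{toric}.

\begin{question}\label{question-main}
Does every $2$-Fano manifold have Picard number $1$?
\end{question}

Products and projective bundles were excluded in~\cite{dJS1}. The 2-Fano manifolds of large index were studied in~\cite{AC2}, and toric manifolds in~\cite{SS,toric}. For homogeneous and horospherical varieties of Picard number~1 see~\cite{higher,AC3}.

We do not settle Question~\ref{question-main}. We prove two results about contractions of fiber type, one in each direction. The first extends the case of projective bundles to arbitrary homogeneous fibers and allows these fibers to degenerate.

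\begin{theorem}\label{theorem-homogeneous}
Let $X$ be a Fano manifold and $f\colon X\to Y$ an elementary contraction of fiber type with $\dim Y>0$, whose general fiber $F$ is a rational homogeneous variety. If $F$ has Picard number~$1$, assume one of the following:
\begin{enumerate}
\item the restriction $\Pic X\to\Pic F$ is surjective;
\item the fibers of $f$ are irreducible outside a closed subset of codimension at least $2$ in $Y$.
\end{enumerate}
Then either $X$ contains a surface $S$ with $\ch_2(X)\cdot S<0$, or a general point of $X$ lies on a surface $S$ with $\ch_2(X)\cdot S=0$. In particular, $X$ is not $2$-Fano.
\end{theorem}

One might hope to answer Question~\ref{question-main} by proving this alternative for all Fano manifolds of Picard number greater than~1. The second result shows that the alternative fails, even for smooth fibrations.

\begin{theorem}\label{theorem-examples}
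For every $r\ge1$ and every odd $k\ge3$ there is a Fano manifold $X$ of Picard number $r+1$ and dimension $(k-1)(r+3k/2)$, with a subvariety $Z\times B\subset X$ of codimension $k-1$, such that
\begin{equation*}
\ch_2(X)\cdot S\ge0\qquad\text{for every surface $S\subset X$.}
\end{equation*}
Equality holds if and only if $S=C\times C'$ for curves $C\subset Z$ and $C'\subset B$.
\end{theorem}

Thus no bound on the Picard number follows from the nonnegativity of $\ch_2$ together with its positivity outside a subvariety of any given codimension. The examples are bundles of odd symplectic Grassmannians, and the smallest one has dimension~11.

Theorem~\ref{theorem-homogeneous} is proved in Section~\ref{section-homogeneous}. The idea of using $\ch_2$ to deform a family of rational curves, and then applying bend-and-break in their moduli space, is due to de Jong and Starr~\cite{dJS2}; see also~\cite{AC1}. We apply it to the lines meeting a section of minimal degree. Theorem~\ref{theorem-examples} is proved in Section~\ref{section-odd}. The construction is modelled on the bundles $\PP(\CO\oplus L)$ with nonnegative $\ch_2$ considered in~\cite{dJS1,AC2}.

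\section{Fibrations with homogeneous fibers}\label{section-homogeneous}

\subsection{Lines and sections}

Let $F=G/P$ be a rational homogeneous variety of Picard number~1. A \emph{line} on $F$ is a curve of degree~1 with respect to the ample generator of $\Pic F$. Let $i$ be the anticanonical degree of a line. Recall that any two points of $F$ are joined by a chain of lines. Recall also that a Borel subgroup of $G$ has a unique fixed point and a unique invariant irreducible curve in $F$, and that this curve is a line through the fixed point.

\begin{lemma}\label{lemma-lines}
The scheme of lines through a point of $F$ is smooth and irreducible of dimension $i-2$. If $i=2$ then $F\cong\PP^1$.
\end{lemma}
\begin{proof}
The smoothness and the dimension follow from the global generation of~$T_F$. A Borel subgroup fixing the point has a fixed line in each connected component of the scheme, so there is only one component. If $i=2$, there is a single line through each point. Since $F$ is connected by chains of lines, it is itself a line.
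\end{proof}

We will use bend-and-break in the following form.

\begin{lemma}\label{lemma-break}
Let $M\to\PP^1$ be a projective morphism admitting a section, and let $\delta$ be the minimal degree of a section with respect to an ample line bundle on $M$. Then the scheme $\Sigma$ of sections of degree $\delta$ is proper, and for every $t_0\in\PP^1$ the evaluation map $\Sigma\to M_{t_0}$ is finite.
\end{lemma}
\begin{proof}
Let $T$ be a smooth complete curve, and consider a family of sections of degree $\delta$ parameterized by an open subset of $T$. It gives a rational map $T\times\PP^1\dashrightarrow M$. If this map had an indeterminacy point on $\{x\}\times\PP^1$, the strict transform of this curve would give a section of degree less than $\delta$. So the map is regular, and $\Sigma$ is proper. If the map contracts $T\times\{t_0\}$, then by the rigidity lemma it factors through $\PP^1$. This proves the finiteness.
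\end{proof}

\subsection{A fibration over a line}

\begin{proposition}\label{proposition-line}
Let $W$ be a smooth projective variety and $g\colon W\to\PP^1$ a morphism whose general fiber is $F$. Assume that there is a $g$-ample line bundle $H$ restricting to the generator of $\Pic F$, and that $\ch_2(W)$ is nonnegative on all surfaces. Then every point of every fiber isomorphic to $F$ lies on a surface on which $\ch_2(W)$ vanishes.
\end{proposition}
\begin{proof}
Put $K=\CC(\PP^1)$. Every connected linear algebraic group over $K$ has a Borel subgroup defined over $K$, see~\cite[III.2]{Serre}. The fixed point of a Borel subgroup of $\Aut^0(W_K)$ gives a section of $g$. Since $H\otimes g^*\CO(N)$ is ample for $N\gg0$, the $H$-degrees of sections are bounded below. Call a section \emph{minimal} if its $H$-degree is the smallest possible. Fix $t_0\in\PP^1$ with $W_{t_0}\cong F$, and let $\sigma$ be any minimal section.

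Let $M\to\PP^1$ be the space of one-pointed stable maps of genus~0 and $H$-degree~1 to the fibers $W_t$, taking the marked point to $\sigma(t)$. Since $H$ is $g$-ample, such a map has exactly one noncontracted component. By stability its domain is irreducible, and the map is birational onto its image. Thus $M$ is a projective scheme and its universal curve is a $\PP^1$-bundle. The stabilizer of the $K$-point $\sigma$ in $\Aut^0(W_K)$ has a Borel subgroup defined over $K$, and the invariant line of this subgroup gives a section of $M$. Let $\Sigma$ be the scheme of Lemma~\ref{lemma-break}.

A point of $\Sigma$ gives a ruled surface $\pi\colon S\to\PP^1$, a section $\Gamma\subset S$, and a generically finite map $\varphi\colon S\to W$ over $\PP^1$ taking $\Gamma$ to $\sigma$. Let $\ell=\pi^{-1}(t_0)$ and put
\begin{equation*}
b=-\Gamma^2,\qquad \tau=\int_S\varphi^*\ch_2(W).
\end{equation*}
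By assumption $\tau\ge0$. We also have $b\ge0$. Indeed, if $\Gamma^2>0$, then $\Gamma\equiv\Gamma_0+a\ell$ with $a>0$, where $\Gamma_0$ is a section of $S$ with minimal self-intersection. Then $\varphi(\Gamma_0)$ is a section of $g$ of degree $H\cdot\sigma-a$, which is impossible.

For $\epsilon\in\{0,1\}$ put $D_\epsilon=\Gamma+\epsilon\ell$ and $E_\epsilon=\varphi^*T_W(-D_\epsilon)$. The bundle $\varphi^*T_W$ is nef on a general fiber of $\pi$. Hence $R^1\pi_*E_\epsilon$ is a torsion sheaf and $H^2(S,E_\epsilon)=0$. Since $\chi(\CO_S(-D_\epsilon))=0$ and $-K_S\equiv2\Gamma+(b+2)\ell$, the Riemann--Roch formula gives
\begin{equation*}
h^0(E_\epsilon)-h^1(E_\epsilon)=\tau+i\left(\frac b2+1-\epsilon\right).
\end{equation*}
This number is a lower bound for the dimension at $\varphi$ of the scheme of maps $S\to W$ which agree with $\varphi$ on $D_\epsilon$, see~\cite[\S1]{Mori}.

Every map in the connected component of $\varphi$ takes $\pi^{-1}(t)$ to a curve of degree~1 in $W_t$ through $\sigma(t)$. So it defines a section of $M$, and this section lies in $\Sigma$. Two maps define the same section only if they differ by an automorphism of $S$ over $\PP^1$ which is the identity on $D_\epsilon$. The surface $S\setminus\Gamma$ is the total space of $\CO(b)$, and the automorphisms over $\PP^1$ preserving $\Gamma$ are
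\begin{equation*}
y\mapsto\lambda y+p,\qquad \lambda\in\CC^\times,\quad p\in H^0(\PP^1,\CO(b)).
\end{equation*}
Those which are the identity on $D_\epsilon$ form a group of dimension $b+2-2\epsilon$. We therefore obtain a family of points of $\Sigma$ of dimension at least
\begin{equation}\label{equation-dimension}
\tau+(i-2)\left(\frac b2+1-\epsilon\right).
\end{equation}

Take $\epsilon=1$. All sections in the family have the same value at $t_0$, so by Lemma~\ref{lemma-break} the number~\eqref{equation-dimension} is not positive. Hence
\begin{equation*}
\tau=0,\qquad (i-2)b=0
\end{equation*}
for every point of $\Sigma$. If $i=2$, then $W=\varphi(S)$ by Lemma~\ref{lemma-lines}, and we are done. So assume $i>2$. Then $b=0$, hence $S\cong\PP^1\times\PP^1$, and $\varphi$ takes all members of the pencil $|\Gamma|$ to minimal sections of $g$.

Now take $\epsilon=0$. By~\eqref{equation-dimension} we have $\dim\Sigma\ge i-2$, so by Lemmas~\ref{lemma-lines} and~\ref{lemma-break} the map $\Sigma\to M_{t_0}$ is surjective. Thus every line in $W_{t_0}$ through $\sigma(t_0)$ lies on a surface on which $\ch_2(W)$ vanishes, and every point of such a line lies on a minimal section. This holds for every minimal section $\sigma$. Since $F$ is connected by chains of lines, every point of $W_{t_0}$ lies on a minimal section, and the Proposition follows.
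\end{proof}

\subsection{An arbitrary base}

\begin{proof}[Proof of Theorem~\ref{theorem-homogeneous}]
Assume that $\ch_2(X)$ is nonnegative on all surfaces. Suppose first that $F$ has Picard number~1. Let $Y^\circ$ be the smooth locus of $Y$, from which in case~(2) we also remove the given closed subset. Since $f$ is elementary, a prime divisor in $X$ which does not dominate $Y$ is the pullback of a divisor on $Y$. So $f^{-1}(Y\setminus Y^\circ)$ has codimension at least~2.

The manifold $X$ is rationally connected~\cite[V.2.13]{Kollar}, and a general very free rational curve $\gamma\colon\PP^1\to X$ avoids $f^{-1}(Y\setminus Y^\circ)$ by~\cite[II.3.7]{Kollar}. The map $\gamma^*T_X\to(f\gamma)^*T_{Y^\circ}$ is generically surjective, so $f\gamma$ is a very free curve in $Y^\circ$. Let $R$ be a component of the scheme of very free maps $\PP^1\to Y^\circ$. The evaluation map $\PP^1\times R\to Y^\circ$ is smooth, hence $X\times_Y(\PP^1\times R)$ is smooth. Consequently, for general $c\in R$ the scheme
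\begin{equation*}
W=X\times_{Y,c}\PP^1
\end{equation*}
is smooth of dimension $\dim F+1$. It is connected because the fibers of $f$ are. Let $q\colon W\to X$ and $g\colon W\to\PP^1$ be the projections. The exact sequence
\begin{equation*}
0\to T_W\to q^*T_X\oplus g^*T_{\PP^1}\to g^*c^*T_{Y^\circ}\to0
\end{equation*}
shows that $\ch_2(W)=q^*\ch_2(X)$ and that $-K_W$ is $g$-ample. Note that $q$ is finite.

Let us find a line bundle $H$ as in Proposition~\ref{proposition-line}. In case~(1) a lift to $X$ of the ample generator of $\Pic F$ is $f$-ample, since $f$ is elementary, and we take its pullback. In case~(2), by Tsen's theorem, the ample generator is defined on the generic fiber of $g$, and we extend it to a line bundle $H$ on $W$. The fibers of $g$ are irreducible, so $-K_W-iH$ is numerically a multiple of a fiber, and $H$ is $g$-ample. The images of the curves $c$ sweep out a dense subset of $Y$, so the Theorem follows from Proposition~\ref{proposition-line}.

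If $F$ has Picard number greater than~1, it has a smooth elementary contraction onto a variety of positive dimension, with homogeneous fibers of Picard number~1. Since $\ch_2(F)=\ch_2(X)|_F$, it remains to apply the previous case to $F$.
\end{proof}

\section{Fibrations with odd symplectic fibers}\label{section-odd}

\subsection{The odd symplectic Grassmannian}

Let $k\ge3$ be odd, and let $V_0$ be a vector space of dimension $3k-3$ with a symplectic form $\omega$. Extend $\omega$ by zero to $V=V_0\oplus\CC e$. Denote by $\CU$ the tautological subbundle on $\Gr(k,V)$. Let $F=\IGr(k,V)$ be the zero locus of $\omega$, considered as a section of $\Lambda^2\CU^\vee$.

At a point $U\in F$ the cokernel of the differential $\Hom(U,V/U)\to\Lambda^2U^\vee$ of this section is dual to $\Lambda^2(U\cap\CC e)=0$. So the section is transversal, and $F$ is smooth of dimension
\begin{equation*}
k(2k-2)-\binom k2=\frac{3k(k-1)}2.
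\end{equation*}
Moreover, $F$ is connected and has Picard number~1, see~\cite{Mihai,Pasquier}. The subspaces containing $e$ form a subvariety
\begin{equation*}
Z\cong\IGr(k-1,V_0)\subset F
\end{equation*}
of dimension $(k-1)(3k-2)/2$, that is, of codimension $k-1$. The variety $F$ is one of the known 2-Fano manifolds, see~\cite{AC3}.

\subsection{A twist of the kernel}

Let $B$ be a smooth projective variety with a very ample line bundle $L$. Consider the bundle
\begin{equation*}
\CV=(V_0\otimes\CO_B)\oplus L
\end{equation*}
with the skew-form $\omega$, extended by zero on $L$. Let $X\subset\Gr_B(k,\CV)$ be the zero locus of the corresponding section of $\Lambda^2\CU^\vee$. The projection $f\colon X\to B$ is a Zariski locally trivial fibration with fiber $F$. So $X$ is smooth and $\rho(X)=\rho(B)+1$. The condition $f^*L\subset\CU$ defines a subvariety $Z\times B\subset X$ of codimension $k-1$. Put
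\begin{equation*}
h=c_1(\CU^\vee),\qquad t=f^*c_1(L),\qquad \xi=h+t.
\end{equation*}

\begin{lemma}\label{lemma-xi}
There is a morphism $\psi\colon X\to\PP^N$ with $\psi^*c_1(\CO(1))=\xi$, such that $(\psi,f)\colon X\to\PP^N\times B$ is a closed embedding. The morphism $\psi$ is injective on $X\setminus(Z\times B)$, and on $Z\times B$ it is the projection to $Z$ followed by an embedding.
\end{lemma}
\begin{proof}
Put $A=\Lambda^kV_0$ and $A'=\Lambda^{k-1}V_0$. We have embeddings of vector bundles
\begin{equation*}
\det\CU\otimes f^*L^{-1}\ \subset\ f^*\big((A\otimes L^{-1})\oplus(A'\otimes\CO_B)\big)\ \subset\ \big((A\otimes H^0(B,L)^\vee)\oplus A'\big)\otimes\CO_X.
\end{equation*}
The first is the relative Pl\"ucker embedding, and the second comes from the embedding of $B$ given by $L$. They define $\psi$ and show that $(\psi,f)$ is a closed embedding.

The component of $\psi(x)$ in $A\otimes H^0(B,L)^\vee$ vanishes if and only if the projection $\CU_x\to V_0$ is not injective, that is, if and only if $x\in Z\times B$. In this case $\psi(x)$ is the Pl\"ucker point of the corresponding $(k-1)$-dimensional subspace of $V_0$. Otherwise this component is a nonzero decomposable tensor, whose second factor determines $f(x)$. So $\psi(x)$ determines $x$.
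\end{proof}

\begin{lemma}\label{lemma-chern}
We have
\begin{align*}
c_1(X)&=(2k-1)\,\xi+f^*\big(c_1(B)-(k-1)c_1(L)\big),\\
\ch_2(X)&=\tfrac12\,\xi^2+f^*\big(\ch_2(B)+\tfrac{k-1}2\,c_1(L)^2\big).
\end{align*}
\end{lemma}
\begin{proof}
In the Grothendieck group of $X$ we have
\begin{equation*}
[T_{X/B}]=[\CU^\vee\otimes f^*\CV]-[\CU^\vee\otimes\CU]-[\Lambda^2\CU^\vee].
\end{equation*}
The first Chern classes of the three terms are $(3k-2)h+kt$, $0$ and $(k-1)h$. Therefore
\begin{equation*}
c_1(T_{X/B})=(2k-1)h+kt=(2k-1)\xi-(k-1)t.
\end{equation*}
Further, with $u=\ch_2(\CU^\vee)$ the splitting principle gives
\begin{align*}
\ch_2(\CU^\vee\otimes f^*\CV)&=(3k-2)u+ht+\tfrac k2t^2,\\
\ch_2(\CU^\vee\otimes\CU)&=2ku-h^2,\\
\ch_2(\Lambda^2\CU^\vee)&=(k-2)u+\tfrac12h^2.
\end{align*}
The terms with $u$ cancel, and we get
\begin{equation*}
\ch_2(T_{X/B})=\tfrac12h^2+ht+\tfrac k2t^2=\tfrac12\xi^2+\tfrac{k-1}2t^2.\qedhere
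\end{equation*}
\end{proof}

\begin{proposition}\label{proposition-examples}
Assume that $c_1(B)-(k-1)c_1(L)$ is ample and that the class $\beta=\ch_2(B)+\frac{k-1}2c_1(L)^2$ is positive on all surfaces in $B$. Then $X$ is a Fano manifold and $\ch_2(X)\cdot S\ge0$ for every surface $S\subset X$. Equality holds if and only if $S=C\times C'$ for curves $C\subset Z$ and $C'\subset B$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lemma-xi} and~\ref{lemma-chern} the class $c_1(X)$ is the restriction of an ample class on $\PP^N\times B$, so $X$ is Fano. For a surface $S$ we have
\begin{equation*}
\ch_2(X)\cdot S=\tfrac12\,\xi^2\cdot S+\beta\cdot f_*[S],
\end{equation*}
and both summands are nonnegative. The first vanishes if and only if $\dim\psi(S)\le1$, and the second if and only if $\dim f(S)\le1$. By Lemma~\ref{lemma-xi} the first condition means that $S\subset Z\times B$ and that the image of $S$ in $Z$ has dimension at most~1. So both conditions hold exactly when $S$ is a product of two curves in $Z\times B$.
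\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-examples}]
Take $B=(\PP^{k-1})^r$ and $L=\CO(1,\dots,1)$. Then $c_1(B)-(k-1)c_1(L)=c_1(L)$ is ample. If $t_1,\dots,t_r$ are the hyperplane classes of the factors, then $\ch_2(B)=\frac k2\sum t_j^2$ is nonnegative on surfaces, so $\beta$ is positive on them. It remains to apply Proposition~\ref{proposition-examples}.
\end{proof}

\end{document}
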